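\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}_{11}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The number of flag-no-square $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t(x)$ be the number of flag-no-square (fns) triangulations of $4$-manifolds of Euler characteristic $x$. We prove that $x^{x/120}\le t(x)\le x^{537x}$ for every large integer $x$, even or odd. Thus $t(x)=2^{\Theta(x\log x)}$, which closes the gap between the bounds $2^{\Omega(x\log x)}$ and $2^{O(x^{3/2}\log x)}$ of Kalmanovich, Nevo and Sorcar. The upper bound follows from a linear inequality: a fns $4$-manifold has at most $1080\chi$ facets. For the lower bound we construct $2^{\Omega(x\log x)}$ different manifolds, each with at least $x^{x/120}2^{-O(x)}$ fns triangulations. The exponent $1/120$ is the best that attaching handles along $600$-cells can give.
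\end{abstract}

\maketitle

\section{Introduction}
A simplicial complex is \emph{flag-no-square} (fns) if every clique of its graph spans a face and the graph has no induced $4$-cycle. All our manifolds are closed and connected, $f_i$ denotes the number of $i$-dimensional faces, and distances are graph distances unless stated otherwise.

Dimension four is the borderline case for this condition. All manifolds of smaller dimension have fns triangulations~\cite{PS09}, and no manifold of larger dimension has one~\cite{JS03}. Kopczy\'nski, Pak and Przytycki~\cite{KPP12} proved that a fns $4$-manifold satisfies $f_0\le\chi$. So the number $t(M)$ of isomorphism types of fns triangulations of a $4$-manifold $M$ is finite, and so is
$$t(x)=\sum_{\chi(M)=x}t(M).$$
Kalmanovich, Nevo and Sorcar~\cite[Theorem 1.8]{KNS} proved that $t(x)\le 2^{O(x^{3/2}\log x)}$. They also constructed manifolds $M_k$ with $\chi(M_k)=\Theta(k)$ and $t(M_k)\ge k!$, and showed that $t(x)>0$ for large even $x$. We know of no later improvement of these bounds. Among their questions are the following.

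\begin{prob}[{\cite[Section 4]{KNS}}]\label{prob:KNS}
Can $t(M)$ grow super-factorially with $\chi(M)$, or can the upper bound be improved? Can a fns $4$-manifold have odd Euler characteristic?
\end{prob}

The exponent $3/2$ comes from a bound on the number of edges that holds for all graphs with bounded cliques and no induced $4$-cycle. We replace it by a linear bound, using the vertex links. The \emph{degree} of a face of codimension two is the number of facets containing it. In a fns manifold all degrees are at least five.

\begin{lemma}\label{lem:volume}
Let $L$ be a triangulated $3$-manifold in which every edge has degree at least five, and let $E(L)=\sum_e(\deg e-5)$. Then
$$f_3(L)\le 600+180E(L).$$
\end{lemma}

Edges of degree five behave like positive curvature, as in the combinatorial Myers theorems of Stone~\cite{Sto76} and Trout~\cite{Tro10}. Lemma~\ref{lem:volume} is a volume bound in that spirit which allows edges of larger degree. Summing it over the vertex links gives the next statement.

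\begin{coro}\label{cor:linear}
If every triangle of a triangulated $4$-manifold has degree at least five, then
$$f_4\le 120f_0+1080(\chi-f_0)\quad\text{and}\quad f_1\le 60f_0+537(\chi-f_0).$$
In particular, a fns $4$-manifold has $f_4\le1080\chi$ and $f_1\le 537\chi$.
\end{coro}

We turn to constructions. Let $T$ be the tessellation of $\mathbb{H}^4$ by regular simplices whose vertex links are copies of $X_{600}$, the boundary of the $600$-cell. It is fns, and its automorphism group is the Coxeter group $G=[3,3,3,5]$; see~\cite[Remark 4.4(2)]{PS09}. The \emph{displacement} of a group action is the least distance by which a non-identity element moves a vertex. The quotient of a fns complex by an action of displacement at least five is a fns complex, because closed walks of length at most four lift to closed walks. As $G$ is residually finite, it has finite index subgroups $K$ of arbitrarily large displacement, and these give fns hyperbolic manifolds $T/K$.

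We will modify these manifolds by two operations from~\cite{KNS}. Given vertices $u,v$ and an isomorphism $\phi:\lk u\to\lk v$, delete $u$ and $v$ and identify their links by $\phi$. This is a \emph{star connected sum} if $u$ and $v$ lie in disjoint manifolds, and a \emph{star handle} if they lie in the same manifold. For a star handle we always require $u$ and $v$ to be at distance at least seven.

\begin{lemma}[{\cite[Lemmas 1.3 and 1.6]{KNS}}]\label{lem:KNS}
Let $N,N'$ be oriented fns $4$-manifolds, and let $\phi$ reverse orientation. A star connected sum of $N$ and $N'$ is a fns triangulation of $N\#N'$, with Euler characteristic $\chi(N)+\chi(N')-2$. A star handle on $N$ yields a fns triangulation of $N\#(S^1\times S^3)$, with Euler characteristic $\chi(N)-2$.
\end{lemma}

For PL manifolds these identifications are PL homeomorphisms, by the disc theorem~\cite[Chapter 3]{RS72}. Neither operation produces odd Euler characteristic from even, so we add a third.

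\begin{definition}
Let $v$ be a vertex of $N$ with link $X_{600}$. The \textbf{antipodal cap} of $N$ at $v$ is obtained by deleting $v$ and identifying antipodal points of its link.
\end{definition}

\begin{lemma}\label{lem:cap}
Let $N$ be an orientable fns $4$-manifold, and suppose that the ball of radius three around $v$ is isomorphic to such a ball in $T$, with centers corresponding. Then the antipodal cap at $v$ is a fns triangulation of $N\#\RP^4$, with Euler characteristic $\chi(N)-1$.
\end{lemma}

To obtain many triangulations we want to attach as many star handles as possible. Reduction modulo $11$ supplies a set of vertices that is optimal for this purpose.

\begin{lemma}\label{lem:code}
There are disjoint sets $S^+,S^-$ of vertices of $T$, each invariant under a finite index subgroup of $G$, such that $S=S^+\cup S^-$ satisfies the following.
\begin{enumerate}[(i)]
\item No two vertices of $S$ are adjacent, and no tetrahedron lies in the links of two vertices of $S$.
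\item Every vertex outside $S$ has exactly one neighbor in $S^+$ and exactly one in $S^-$.
\end{enumerate}
\end{lemma}

We can now state our main result.

\begin{theorem}\label{thm:main}
There is $\varepsilon>0$ such that the following hold for every large enough integer $x$.
\begin{enumerate}[(i)]
\item There are at least $x^{\varepsilon x}$ pairwise non-homeomorphic $4$-manifolds of Euler characteristic $x$, each of which has at least $k!$ non-isomorphic, PL-homeomorphic fns triangulations, where
$$k=\frac{x}{120}-O(x^{9/10}).$$
For even $x$ these manifolds are orientable.
\item $t(x)\le x^{537x}$.
\end{enumerate}
\end{theorem}

Here $k!=x^{x/120}2^{-O(x)}$, so $t(x)\ge x^{x/120}$ for all large $x$. It follows that $t(x)$, the maximum of $t(M)$ over $\chi(M)=x$, and the number of homeomorphism types of fns $4$-manifolds with Euler characteristic $x$ are all $2^{\Theta(x\log x)}$. This answers Problem~\ref{prob:KNS}: growth of the form $2^{\omega(x\log x)}$ is impossible, and every large integer is the Euler characteristic of a fns $4$-manifold.

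In the construction of~\cite{KNS} the ratio $\chi(M_k)/k$ is about $49$ times the number of vertices of a quotient $T/K$ of large diameter. Our ratio $120$ cannot be improved by a better choice of handles along $600$-cells.

\begin{prop}\label{prop:optimal}
Starting from any one fns $4$-manifold $N$, successive star handles at vertices with link $X_{600}$ produce at most $x^{x/120}2^{O(x)}$ fns complexes of Euler characteristic $x$. The implied constant does not depend on $N$.
\end{prop}

Theorem~\ref{thm:main}(i) is proved in Section~\ref{sec:lower}, and the other new statements in Section~\ref{sec:proofs}. Section~\ref{sec:open} describes what remains open.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
A \emph{chamber} of $L$ is a chain consisting of a vertex, an edge, a triangle and a tetrahedron. There are $24f_3(L)$ chambers. For $0\le i\le3$, let $as_i$ be the chamber that differs from $a$ exactly in its $i$-dimensional face. Thus words in $s_0,\dots,s_3$ act on chambers, and joining $a$ to each $as_i$ makes the set of chambers a connected graph.

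We compare this action with the Coxeter group $H=[3,3,5]$, of order $14400$. Its braid moves are
\begin{gather*}
s_is_j\leftrightarrow s_js_i\quad(|i-j|\ge2),\qquad s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}\quad(i=0,1),\\
s_2s_3s_2s_3s_2\leftrightarrow s_3s_2s_3s_2s_3 .
\end{gather*}
By Tits' theorem~\cite[Theorem 3.3.1]{BB05}, a word is reduced in $H$ unless braid moves can make two consecutive letters equal, and any two reduced words for one element are related by braid moves.

The two sides of a move in the first line have the same effect on every chamber. The chambers containing an edge of degree $q$ form two orbits under $s_2,s_3$, each a cycle of length $2q$. So the two sides of the last move have the same effect on a chamber whose edge has degree five. Call the other edges \emph{singular}.

Fix a chamber $o$, and write $|a|$ for the distance from $o$ to $a$. Call a chamber $b$ \emph{marked} if its edge is singular and there is a path $b_0,\dots,b_5=b$, using $s_2$ and $s_3$ alternately, with $|b_i|=|b_0|+i$ for all $i$. On each of the cycles above, the nine chambers within four steps of a chamber minimizing $|\cdot|$ are unmarked. Since $2q-9\le3(q-5)$ for $q\ge6$, the number of marked chambers is at most
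\begin{equation}\label{eq:marked}
\sum_{e\text{ singular}}2(2\deg e-9)\le 6E(L).
\end{equation}

Now let $a$ be any chamber. Among $o$ and the marked chambers lying on shortest paths from $o$ to $a$, choose $b$ with $|b|$ largest. Let $\mathcal W$ be the set of shortest words taking $b$ to $a$. The path given by such a word is the final part of a shortest path from $o$ to $a$. Hence $|\cdot|$ increases at each of its steps, and it meets no marked chamber after $b$. In particular it never takes five consecutive steps around a singular edge, so $\mathcal W$ is closed under all braid moves.

No word of $\mathcal W$ has two equal consecutive letters. By Tits' theorem, any word of $\mathcal W$ is therefore a reduced word for some $w\in H$, and then all reduced words for $w$ belong to $\mathcal W$. Thus the pair $(b,w)$ determines $a$.

Suppose that $b$ is marked, with path $b_0,\dots,b_5=b$. We claim that if $|bs_i|=|b|+1$ and $i\in\{0,2,3\}$, then $bs_i$ is marked too. For $i=2,3$ the step cannot return to $b_4$, so it prolongs the alternating path. For $i=0$, the chambers $b_0s_0,\dots,b_5s_0$ form an alternating path around the same edge. As $|b_0s_0|\le|b|-4$ and $|b_5s_0|=|b|+1$, the distance increases at each of its steps. This proves the claim.

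Consequently, if $b$ is marked then no reduced word for $w$ begins with $s_0$, $s_2$ or $s_3$. That is, $w$ is the unique shortest element of its coset $\langle s_0,s_2,s_3\rangle w$; see~\cite[Section 2.4]{BB05}. This subgroup has order $20$, which leaves $720$ possibilities for $w$. Counting the pairs $(b,w)$ with the help of~\eqref{eq:marked}, we get
$$24f_3(L)\le 14400+720\cdot 6E(L).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Every tetrahedron lies in two facets and every edge link is a $2$-sphere. Hence $2f_3=5f_4$ and $2f_1=3f_2-6f_3+10f_4$. These relations give
\begin{equation}\label{eq:DS}
\chi-f_0=f_4-\tfrac12f_2\qquad\text{and}\qquad 2f_1=f_4-6(\chi-f_0).
\end{equation}
Summing over all triangles $\sigma$ we obtain the identity behind the bound of~\cite{KPP12},
$$\sum_\sigma(\deg\sigma-5)=10f_4-5f_2=10(\chi-f_0).$$
Each triangle gives an edge of the same degree in three vertex links, so $\sum_vE(\lk v)=30(\chi-f_0)$. The vertex links are $3$-manifolds, and Lemma~\ref{lem:volume} yields
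$$5f_4=\sum_vf_3(\lk v)\le600f_0+5400(\chi-f_0).$$
This is the bound on $f_4$. The bound on $f_1$ follows from~\eqref{eq:DS}.
\end{proof}

The same identity shows that $\chi(T/K)=f_0(T/K)$, and that these manifolds attain equality in both displayed inequalities of Corollary~\ref{cor:linear}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
A fns $4$-manifold of Euler characteristic $x$ is the clique complex of a connected graph with at most $x$ vertices and at most $537x$ edges. It is thus determined by a set of at most $537x$ edges of the complete graph on $x$ vertices. For large $x$,
$$t(x)\le\sum_{i\le537x}\binom{\binom x2}{i}\le\left(\frac{ex}{1074}\right)^{537x}\le x^{537x}.\qedhere$$
\end{proof}

We record two metric facts about $T$. Let $\ell$ be its hyperbolic edge length. First, the edges at a vertex point to the vertices of a regular $600$-cell, so the triangles of $T$ have angles $\pi/5$. Second, distinct vertices are at hyperbolic distance at least $\ell$, with equality only if they are adjacent. Indeed, the cells of the dual tessellation are regular $120$-cells centered at the vertices, and their inscribed balls have radius $\ell/2$ and touch the cell boundaries only at midpoints of edges of $T$.

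\begin{proof}[Proof of Lemma~\ref{lem:cap}]
We first show that, seen from a vertex $v$ of $T$, every edge not containing $v$ subtends an angle $\gamma\le\pi/5$. Its ends are at hyperbolic distances $r,r'\ge\ell$ from $v$, so
$$\cosh\ell=\cosh(r-r')+\sinh r\sinh r'(1-\cos\gamma)\ge1+\sinh^2\ell\,(1-\cos\gamma).$$
The right side equals $\cosh\ell$ at $\gamma=\pi/5$, and the assertion follows.

Let $D$ be the star connected sum of two copies of $N$ at $v$, along the antipodal map of $\lk v$. Orienting the copies suitably, we see from Lemma~\ref{lem:KNS} that $D$ is fns. Exchanging the copies is an involution $\iota$ of $D$, which acts antipodally on their common sphere $\Sigma$. The antipodal cap is $D/\iota$, so it is enough to show that $\iota$ has displacement at least five.

Suppose that a walk of length at most four joins a vertex $y$ to $\iota y$. It meets $\Sigma$ at some vertex $z$. Following it from $z$ to $\iota y$, and then following the $\iota$-image of its first part, gives a walk of the same length from $z$ to the antipode $\iota z$. Cut this walk at its visits to $\Sigma$. Each piece stays in one copy of $N$, avoids $v$, and remains within distance three of $v$. By the first paragraph, the ends of a piece with $i$ edges are at spherical distance at most $i\pi/5$ in $\lk v$. The gluing map is a spherical isometry, so $z$ and its antipode are at spherical distance at most $4\pi/5$, a contradiction.

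Finally, removing an open ball and identifying its boundary antipodally is the connected sum with $\RP^4$, which lowers $\chi$ by one.
\end{proof}

The next proof rests on the classical fact that the binary icosahedral group is a complement to every subgroup of order $11$ in $SL_2(\F)$. The same fact underlies one of the exceptional near-fields in~\cite{Zas35}.

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let $\tau=(1+\sqrt5)/2$. We use the hyperboloid model, with a form of signature $(1,4)$ and $\ip vv=1$ on $\mathbb H^4$. Adjacent vertices have inner product $c=\cosh\ell$. The law of cosines gives $c=c^2-(c^2-1)\tau/2$, so $c=\tau^3$.

Let $v_0,\dots,v_4$ span a facet. The other facet containing $v_1,\dots,v_4$ is its mirror image, with last vertex
$$v_0'=-v_0+\frac{2c}{1+3c}(v_1+\dots+v_4)=-v_0+\tau^{-1}(v_1+\dots+v_4).$$
In particular $\ip{v_0}{v_0'}=4\tau^2-1$. The formula also shows that the vertex sets of all facets are bases of one $\Z[\tau]$-module $\Lambda$, which $G$ preserves.

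Reduce by the ring homomorphism $\Z[\tau,\frac12]\to\F$ with $\tau\mapsto4$, and denote reduction by a bar. Then
\begin{equation}\label{eq:mod}
\bar c=9,\qquad \overline{4\tau^2-1}=8.
\end{equation}
The Gram determinant $(1-c)^4(1+4c)$ of a facet has nonzero reduction. So the form on the five-dimensional space $V=\Lambda\otimes_{\Z[\tau]}\F$ is nondegenerate.

We next describe the neighbors of a vertex $y$ in $V$. The $120$ vectors $z-cy$, for $z$ adjacent to $y$, are the vertices of a regular $600$-cell in $y^\perp$. Four of them form a basis of $\Lambda\cap y^\perp$. The vertices of the unit $600$-cell can be taken to be the binary icosahedral group $I$, a group of unit quaternions with coordinates in $\Z[\tau,\frac12]$; see~\cite[Chapter 8]{CS99}. The similarity carrying the vectors $z-cy$ onto $I$ is therefore defined over $\Z[\tau,\frac12]$. The quaternion algebra over $\F$ is $M_2(\F)$, with the determinant as norm. Hence this similarity reduces to a linear map
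$$\psi_y:\bar y^\perp\to M_2(\F),\qquad \ip uu=(1-\bar c^2)\det\psi_y(u).$$
It is bijective, since the form on $\bar y^\perp$ is nondegenerate. The homomorphism $I\to SL_2(\F)$ is injective, since every nontrivial normal subgroup of $I$ contains $-1$. Thus $z\mapsto\psi_y(\bar z-\bar c\bar y)$ is a bijection from the neighbors of $y$ onto a subgroup $\bar I\le SL_2(\F)$ of order $120$.

Let $P\subset\bar v_0^\perp$ be a totally isotropic plane, for example the preimage under $\psi_{v_0}$ of the matrices with zero second column. Then $P^\perp=P\oplus\F\bar v_0$, and the vectors of norm one in $P^\perp$ are those of $\pm\bar v_0+P$. Define
$$S^\pm=\{y:\ \bar y\in\pm\bar v_0+P\}.$$
These sets are invariant under the kernel of $G\to GL(V)$. The inner product of two vertices of $S$ reduces to $\pm1$, so (i) follows from~\eqref{eq:mod}.

For (ii), let $y\notin S$ and fix a sign. Since $\bar y\notin P^\perp$, the set
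$$A=\{p\in\pm\bar v_0+P:\ \ip p{\bar y}=\bar c\}$$
is an affine line. A neighbor $z$ of $y$ lies in $S^\pm$ exactly when $\bar z\in A$. For $p\in A$, the vector $p-\bar c\bar y$ lies in $\bar y^\perp$ and has norm $1-\bar c^2\ne0$. So $\psi_y(A-\bar c\bar y)$ is an affine line contained in $SL_2(\F)$.

Write this line as $\{g(1+\alpha n):\alpha\in\F\}$ with $n\ne0$. The equation $\det(1+\alpha n)=1$ for all $\alpha$ forces $\tr n=\det n=0$, whence $n^2=0$. The line is therefore a coset $gU$ of a subgroup $U$ of order $11$. We have $\bar I\cap U=1$ and $|SL_2(\F)|=120\cdot11$, so $gU$ contains exactly one element of $\bar I$. Hence $y$ has exactly one neighbor in $S^\pm$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Each handle lowers $\chi$ by $2$ and $f_0$ by $122$, so it raises $\chi-f_0$ by $120$. This difference is nonnegative at the start and less than $x$ at the end. The number $k=(\chi(N)-x)/2$ of handles is thus less than $x/120$, and $f_0(N)\le\chi(N)\le2x$.

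A triangle in a glued link has degree at least six, and later handles do not lower degrees. So no vertex of a glued link is used later. The result is therefore determined by an unordered set of $k$ triples $(u,v,\phi)$, where $u,v$ are vertices of $N$ with link $X_{600}$ and $\phi$ is one of the $14400$ isomorphisms between their links. The number of such sets is at most $\binom{14400(2x)^2}{k}\le x^{x/120}2^{O(x)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i): many manifolds with many triangulations}\label{sec:lower}

As in~\cite{KNS}, different triangulations of one manifold come from different ways of pairing the ends of handles. We take a quotient of $T$ and pair almost all the vertices given by Lemma~\ref{lem:code}. Their links overlap, so vertices are identified repeatedly, and we must keep the vertex degrees small. We then show that few pairings can give the same complex.

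\subsection*{Step 1: The hyperbolic manifolds}
Choose a torsion-free, orientation preserving subgroup $K_0\le G$ of finite index which preserves $S^+$ and $S^-$ and has displacement at least ten. Every subgroup of a Coxeter group of finite rank has a finite index subgroup that is abelian or has a non-abelian free quotient~\cite{NV02}; see also~\cite{MV00}. As $K_0$ is not virtually abelian, we may assume that it maps onto the free group $F_2$.

Put $W_0=T/K_0$. Let $K\le K_0$ have index $j$, and put $W=T/K$. We keep the notation $S^\pm$ and $S$ for the images of these sets in $W$, where they still satisfy (i) and (ii) of Lemma~\ref{lem:code}. Counting the edges at $S^+$, and those at $S^-$, gives
$$|S^+|=|S^-|=m,\qquad \chi(W)=f_0(W)=122m.$$
Here $m=jm_0$, where $\chi(W_0)=122m_0$.

The following lemma uses the method of Burger, Gelander, Lubotzky and Mozes~\cite{BGLM02}. We include a proof for our setting.

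\begin{lemma}\label{lem:groups}
The group $K_0$ has at least $j!\,2^{-O(j)}$ pairwise non-isomorphic subgroups of index $j$.
\end{lemma}

\begin{proof}
Let $F_2$ act on $\{1,\dots,j\}$, with the first generator acting as a fixed $j$-cycle and the second as an arbitrary permutation. The stabilizers of the point $1$ are $j!$ different subgroups of index $j$, and they pull back to $K_0$. If $T/K$ and $T/K'$ are isomorphic complexes, then $K$ and $K'$ are conjugate in $G$. So each complex arises from at most $[G:K]=O(j)$ subgroups.

It remains to show that, for fixed $K$, the subgroups $K'\cong K$ give only $2^{O(j)}$ complexes. Choose $0<\eta<\ell/2$ such that distinct nonadjacent vertices of $T$ are at hyperbolic distance more than $\ell+4\eta$. Lifting a finite $\eta$-dense subset of $W_0$ gives an $\eta$-dense set $Z\subset W$ of size $O(j)$. If $K'\cong K$, then $T/K'$ is isometric to $W$ by Mostow rigidity~\cite{Mos73}. Transfer its vertices to $W$, and move each one by at most $\eta$ to a point of $Z$. The resulting points are distinct, and two of them are at hyperbolic distance at most $\ell+2\eta$ exactly when the vertices are adjacent. So the flag complex $T/K'$ is determined by a subset of $Z$.
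\end{proof}

Given a large integer $x$, put $x'=x$ if $x$ is even, and $x'=x-122m_0+3$ if $x$ is odd. Thus $x'$ is even. Let $m$ be the largest multiple of $m_0$ with $120m+2m^{9/10}\le x'$, and define $k$ by
$$x'=122m-2k.$$
Then $m^{9/10}\le m-k\le m^{9/10}+O(1)$, and so $k=x/120-O(x^{9/10})$. Fix a manifold $W=T/K$ as above, with $j=m/m_0$.

\subsection*{Step 2: Attaching $k$ handles}
We construct $X_0=W,X_1,\dots,X_k$. Each is obtained from the previous one by a star handle at two vertices of $S$ not used so far, with an orientation reversing gluing map. Such a map exists because $X_{600}$ has a reflection.

The complex $X_i$ has $2(m-i)$ unused vertices of $S$. Each of its other vertices is a class of identified vertices of $W$ outside $S$, and we call the size of this class its \emph{weight}. The weights sum to $120m$. The following hold by induction.
\begin{enumerate}[(a)]
\item The unused vertices are pairwise nonadjacent and have link $X_{600}$.
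\item Every other vertex is adjacent to at most two unused vertices.
\end{enumerate}
For (a), a handle at $u,v$ identifies only neighbors of $u$ with neighbors of $v$. These are outside $S$ and at distance at least five from each other, so the star of any other unused vertex is mapped isomorphically. For (b), two vertices that are identified lose the neighbors $u$ and $v$ respectively, so each brings at most one unused neighbor.

Call an unused vertex \emph{light} if all its neighbors have weight at most $m^{1/7}$. We attach handles only at pairs of light vertices at distance at least seven. Then all weights remain at most $2m^{1/7}$. Every vertex thus has at most $240m^{1/7}$ neighbors, and every ball of radius six has $O(m^{6/7})$ vertices. By (b), at most $240m^{6/7}$ unused vertices are not light.

For $i<k$ there are $2(m-i)\ge2m^{9/10}$ unused vertices. As $6/7<9/10$, all but a fraction $o(1)$ of their pairs are allowed, uniformly in $i$ and in the earlier choices. So for large $m$ there are at least $(m-i)^2$ allowed unordered pairs. Choosing one gluing map for each, we can run the process in at least
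$$\prod_{i<k}(m-i)^2=\binom mk^2(k!)^2\ge m^2(k!)^2$$
ways. Each run gives a matching $\mu$ of size $k$ on $S$, and each matching comes from at most $k!$ runs. Hence at least $m^2k!$ matchings occur. For each of them select one run, and call its result $X_\mu$. By Lemma~\ref{lem:KNS}, $X_\mu$ is fns and $\chi(X_\mu)=x'$.

If $x$ is even, put $Y_\mu=X_\mu$. If $x$ is odd, take two vertices of $W_0$ at distance five. Use the first to form a star connected sum of $W_0$ with $X_\mu$ at an unused vertex, and let $Y_\mu$ be the antipodal cap of the result at the second. Lemma~\ref{lem:cap} applies, because $K_0$ has displacement at least ten and the sum leaves the ball of radius three around the second vertex unchanged.

In both cases $Y_\mu$ is fns and has Euler characteristic $x$. For every $\mu$ it is PL-homeomorphic to
$$M_K=\begin{cases}W\,\#\,k(S^1\times S^3)&\text{if $x$ is even},\\ W\,\#\,k(S^1\times S^3)\,\#\,W_0\,\#\,\RP^4&\text{if $x$ is odd}.\end{cases}$$

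\subsection*{Step 3: Recovering $\mu$ from $Y_\mu$}
Let $B$ be the union of the facets of $W$ that have no vertex in $S$.

\begin{lemma}\label{lem:connected}
Any two facets of $B$ are joined by a sequence of facets of $B$ in which consecutive ones share a tetrahedron.
\end{lemma}

\begin{proof}
Let $R$ be the union of the closed stars of the vertices of $S$. No three of these stars meet, by Lemma~\ref{lem:code}. If two of them meet, their intersection is a simplex, because the common neighbors of two nonadjacent vertices in a fns complex form a clique. By the nerve theorem, $R$ is homotopy equivalent to a graph. Duality gives $H_1(W,W\setminus R)\cong H^3(R)=0$, so the open set $W\setminus R$ is connected. It remains connected when the $2$-skeleton of $W$ is removed, and a path in what is left gives the required sequence.
\end{proof}

\begin{lemma}\label{lem:recover}
For any complex $Y$ there are at most $O(m)$ matchings $\mu$ with $Y_\mu\cong Y$.
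\end{lemma}

\begin{proof}
For each such $\mu$, compose the natural map $B\to Y_\mu$ with an isomorphism to $Y$. We get a simplicial map $p:B\to Y$ which is injective on each facet and sends distinct facets to distinct facets. If facets $F,F'$ of $B$ share a tetrahedron $\rho$, then $p(F')$ is the unique facet of $Y$ other than $p(F)$ containing $p(\rho)$. By Lemma~\ref{lem:connected}, $p$ is determined by its restriction to one facet. So there are at most $5!\,f_4(Y)=O(m)$ possibilities for $p$.

It remains to read off $\mu$ from $p$. Let $s\in S$, and choose a tetrahedron $\rho$ in its link in $W$. By Lemma~\ref{lem:code}(i), $\rho$ lies in a facet $F$ of $B$. Consider the facet of $Y$ across $p(\rho)$ from $p(F)$. If $s$ is unmatched, this facet comes from the star of $s$ or from the summand $W_0$, and so is not in $p(B)$. If $s$ is matched to $s'$, it equals $p(F')$ for a unique facet $F'$ of $B$. Then $p(\rho)=p(\rho')$ for a unique tetrahedron $\rho'\subset F'$, and $s'$ is the unique vertex of $S$ whose link contains $\rho'$.
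\end{proof}

By Step 2 and Lemma~\ref{lem:recover}, the $Y_\mu$ have at least $m^2k!/O(m)$ isomorphism types. This is at least $k!$ when $x$ is large.

\subsection*{Step 4: Distinguishing the manifolds}
The fundamental group of $M_K$ is $K*F_k$ for even $x$, and $K*F_k*K_0*\Z/2$ for odd $x$, where $F_k$ is free of rank $k$. The groups $K$ and $K_0$ are one-ended, hence freely indecomposable and not cyclic. By uniqueness of the Grushko decomposition, $\pi_1(M_K)$ determines $K$ up to isomorphism.

Lemma~\ref{lem:groups} now gives $j!\,2^{-O(j)}$ pairwise non-homeomorphic manifolds $M_K$. Since $j\sim x/(120m_0)$, this number exceeds $x^{\varepsilon x}$ for $\varepsilon=1/(121m_0)$ and all large $x$. This completes the proof of Theorem~\ref{thm:main}(i).\qed

\section{Concluding remarks}\label{sec:open}
Theorem~\ref{thm:main} determines $\log t(x)$ up to a constant factor. We have not determined the constant, nor shown that it exists.

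\begin{prob}
Does $\log t(x)/(x\log x)$ converge? Is its upper limit less than $1$?
\end{prob}

Its lower limit is strictly larger than $1/120$, because the hyperbolic summand can be varied as well. Kalmanovich, Nevo and Sorcar also ask whether $t(x)$ is of larger order than every single $t(M)$. We have shown that the logarithms of $t(x)$ and of the largest $t(M)$ have the same order, but the ratio of the two numbers remains unknown. A positive answer to the next question, which is suggested by Proposition~\ref{prop:optimal}, would make this ratio $2^{\Omega(x\log x)}$.

\begin{prob}
Is $t(M)\le x^{(1/120+o(1))x}$ whenever $\chi(M)=x$?
\end{prob}

Finally, a row of $q$ copies of $X_{600}$, glued along disjoint vertex links, has $f_3=560q+40$ and $E=30(q-1)$. So the coefficient $180$ in Lemma~\ref{lem:volume} cannot be lowered below $56/3$. Lowering it to $20$ for fns $3$-spheres would answer the following question positively, with equality for the manifolds $T/K$.

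\begin{prob}
Does every fns $4$-manifold satisfy $f_4\le120\chi$?
\end{prob}

\end{document}
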